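\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tx}{\widetilde{x}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\osc}{osc}

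\title{Social Chaos in Close Elections for General Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Condorcet voting on $k$ alternatives, conditioned on all pairwise elections being close. Hązła, Mossel, Ross and Zheng proved that under majority rule the outcome is then an asymptotically uniform tournament. They asked whether closeness can be defined for general voting rules so that this remains true, and found that two natural definitions fail.

We give a positive answer. Call a pairwise election close if its result is reversed by a recount that resamples each ballot with probability $\eps$. For every neutral rule whose influences are at most a fixed power of $\eps$, each tournament has conditional probability $2^{-k(k-1)/2}+O(\eps\log^2(1/\eps))$. The error is optimal up to the logarithms. With error $O(\sqrt\eps\log(1/\eps))$, the result extends to non-neutral rules and to independent voters with arbitrary non-degenerate preference distributions. We also show that no definition which includes all elections decided by one vote can work. The main tool is a Harnack inequality for functions of random restrictions.
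\end{abstract}

\section{Introduction}

A society that compares alternatives two at a time may find that its decisions do not fit into any ranking. By Arrow's theorem \cite{Arr50} no reasonable rule avoids this altogether, but how often it happens depends a great deal on the rule. With three alternatives and many uniformly random voters, a cycle has probability $0$ under a dictatorship, about $8.8\%$ under majority \cite{Gui52}, and about $1/4$ under a noise sensitive rule \cite{Kal02,Kal10}. We show that in close elections the dependence on the rule disappears. As long as no voter has noticeable influence, the results of close pairwise elections behave like independent fair coins.

Our starting point is the work of Hązła, Mossel, Ross and Zheng \cite{HMRZ} on the effect of near-ties on intransitivity, both for dice and for voting. For uniform balanced dice the limiting tournament is now known \cite{Pol22,SS23}. For voting, their theorem treats majority, and they left open what should replace it for other rules.

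\subsection{Condorcet paradox: Chaos for close elections under general rules}

There are $n$ voters and $k\ge3$ alternatives. Under \emph{impartial culture}, the voters' rankings are independent and uniform. Let $K=\binom k2$. For each of the $K$ pairs $e=ab$, put $x_i^e=1$ if voter $i$ prefers $a$ to $b$, and $x^e_i=-1$ otherwise. A \emph{rule} is a function $f\colon\{-1,1\}^n\to\{-1,1\}$, and it is \emph{neutral} if it is odd. Election $e$ has the result $Y_e=f(x^e)$, and $Y=(Y_e)_e$ is a tournament on the alternatives. For $k=3$ the Condorcet paradox is the event $Y_{ab}=Y_{bc}=Y_{ca}$. Following Kalai \cite{Kal10}, we speak of \emph{chaos} if $Y$ is asymptotically uniform on $\{-1,1\}^K$.

By \cite[Theorem 1.4]{HMRZ}, majority is chaotic when conditioned on all margins being at most $d=o(\sqrt n)$. A general rule has no numerical margin, and \cite[Section 1.4]{HMRZ} asks if some definition of closeness extends the theorem to other rules, such as weighted and recursive majorities. Two candidates are tested there: a small popular-vote margin, and a small value of $|T_\rho f(x^e)|$, where $T_\rho$ is the noise operator. Both fail for a majority of triplets, with paradox probability at most about $23.2\%$. To our knowledge the question has remained open. For related results we refer to the survey \cite{Mos22}, and to \cite{Xia21} for the probability of ties under many classical rules.

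We use the following definition. Fix $\eps\in(0,1/2]$. A \emph{recount} of election $e$ is the vector $\tx^e$ obtained from $x^e$ by resampling each coordinate independently with probability $\eps$. Recounts of different elections are independent. Let
\[
 \cC_e:=\{f(\tx^e)\ne f(x^e)\},\qquad \cC:=\bigcap_e\cC_e .
\]
Conditioning on $\cC$ reweights the profiles by $\prod_e v(x^e)$, where $v(x^e)$ is the probability that a recount overturns the result. Thus the closeness of an election depends on its own ballots alone. For majority, $v$ is a smoothed indicator of margins of order $\sqrt{\eps n}$. The probability of $\cC_e$ is the noise sensitivity of $f$ in the sense of \cite{BKS99}.

Some assumption on the rule is needed, since a dictator always produces a ranking. Let $T_\rho h(x)$ be the mean of $h$ after each coordinate of $x$ is resampled with probability $1-\rho$. The \emph{influence} $\Inf_i(h)$ is the expected variance of $h$ in coordinate $i$ given the other coordinates. We call $f$ \emph{$\tau$-regular} if
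\[
 \Inf_i(T_{1-\tau}f)\le\tau\qquad\text{for all }i .
\]
This standard condition gets weaker as $\tau$ grows, and it holds if all influences of $f$ are at most $\tau$.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are constants $B$ and $C$ with the following property. Under impartial culture, for every $n$, every $\eps\in(0,1/2]$, every odd $\eps^B$-regular rule $f$ and every $y\in\{-1,1\}^K$,
\[
 \Big|\Pr[Y=y\mid\cC]-2^{-K}\Big|\le C\,\eps\log^2(1/\eps).
\]
\end{theorem}

In particular, up to the same order of error, a close election is transitive with probability $k!/2^K$ and has a Condorcet winner with probability $k/2^{k-1}$.

The theorem applies to weighted majorities with $\max_i|w_i|/\|w\|_2\to0$, whose influences tend to zero. It also applies to \emph{every} transitive symmetric rule, monotone or not, and so to recursive majorities. Indeed, $\sum_i\Inf_i(T_{1-\tau}f)\le1/\tau$ for every rule, so a transitive symmetric rule is $n^{-1/2}$-regular, and we get chaos whenever $n^{-1/(2B)}\le\eps=o(1)$. Finally, a noise sensitive sequence of odd rules is eventually $\tau$-regular for each fixed $\tau$, and it has $v\to1/2$ in probability, so the conditioning has no effect. We thus recover Kalai's theorem \cite{Kal10} that noise sensitivity implies chaos.

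The error cannot be improved beyond the logarithms. For majority with $k=3$ and $n\to\infty$, the normalized margins $s\in\mathbb R^3$ have conditional density proportional to
\[
 \exp\Big(-\tfrac38\big(\|s\|^2+(s_1+s_2+s_3)^2\big)\Big)\prod_{j=1}^3\Phi\Big(-\frac{(1-\eps)|s_j|}{\sqrt{2\eps-\eps^2}}\Big),
\]
where $\Phi$ is the standard Gaussian distribution function. Expanding the exponential gives the paradox probability $\frac14-\frac{9\pi}{64}\eps+O(\eps^2)$.

\subsection{Condorcet paradox: Beyond impartial culture}

Chaos does not rely on impartial culture or on neutrality. Consider $K$ binary elections and independent, not necessarily identically distributed, opinions $x_i=(x_i^e)_{e\in[K]}\in\{-1,1\}^K$. We say that the voters are \emph{$\alpha$-flexible} if, for all $i$ and $e$, there are two opinions that differ only in coordinate $e$ and that voter $i$ holds with probability at least $\alpha$ each. In Condorcet voting this is the case if every ranking has probability at least $\alpha$, since two adjacent alternatives can be swapped.

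Each election may now have its own rule $f_e$, and $Y_e=f_e(x^e)$. A recount resamples $x_i^e$ from its marginal law. Variances and influences of $f_e$ refer to the law of $x^e$. For a set $\cS$ of elections, write $\cC_\cS=\bigcap_{e\in\cS}\cC_e$ and $Y_\cS=\prod_{e\in\cS}Y_e$.

\begin{theorem}\label{thm:general}
For all $K\ge1$ and $\alpha,\sigma>0$ there are constants $B$ and $C$ with the following property. Let the voters be $\alpha$-flexible, let $\eps\in(0,1/2]$ and let $\cS\subseteq[K]$. Assume that for each $e\in\cS$ the rule $f_e$ is $\eps^B$-regular and $\Var f_e\ge\sigma$. Then:
\begin{enumerate}
\item $\Pr[\cC_\cS]\ge\eps^{|\cS|}/C$.
\item For every nonempty $\cT\subseteq\cS$ and every function $\Psi$ of $(x^e)_{e\notin\cT}$ with $|\Psi|\le1$,
\[
 \Big|\E\big[\Psi\,Y_\cT\mid\cC_\cS\big]\Big|\le C\big(\sqrt\eps\log(1/\eps)\big)^{|\cT|}.
\]
\end{enumerate}
\end{theorem}

So, up to $O(\sqrt\eps\log(1/\eps))$ in total variation, the results of the close elections are fair coins, independent of each other and of all ballots cast in the remaining elections. Nothing is assumed about the rules of the remaining elections. The variance condition says that the results in $\cS$ are not foregone conclusions.

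\subsection{Close elections: Decisive blocs and one-vote margins}

In this subsection we return to impartial culture and a single odd rule. One may prefer closeness to be an event determined by the ballots, as it is in \cite{HMRZ}. For this it is enough to freeze the recounts. Let $W^e$ be the set of voters whose ballot is changed in $\tx^e$, and let $W=(W^e)_e$. For a fixed $W$, let $\cD_W$ be the event that every bloc $W^e$ is \emph{decisive}: reversing its ballots in election $e$ reverses the result.

\begin{theorem}\label{thm:blocs}
For every $k\ge 3$ there are $B$ and $C$ such that the following holds for all $\eps\in(0,1/2]$ and all odd rules with influences at most $\eps^B$. If $W$ is drawn from its conditional law given $\cC$, then
\[
 \E_W\max_y\Big|\Pr[Y=y\mid\cD_W]-2^{-K}\Big|\le C\sqrt\eps\log(1/\eps).
\]
In particular, the same bound holds for some fixed choice of blocs.
\end{theorem}

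We can also look at the finest scale. Let $s(x)$ be the number of \emph{pivotal} voters, those who can reverse $f(x)$ by changing their own ballot. As $\eps\to0$ with $n$ fixed, the law of the profile given $\cC$ tends to the law $\Q$ with density proportional to $\prod_e s(x^e)$. For majority, $\Q$ is impartial culture conditioned on all margins being $\pm1$. Chaos persists at this scale if pivotal voters come in large numbers.

\begin{theorem}\label{thm:pivotal}
For every $k\ge3$ there are $\tau_0>0$ and $C$ such that for every odd $\tau_0$-regular rule and every $y$,
\[
 \Big|\Q[Y=y]-2^{-K}\Big|\le C\sqrt{\log n}\;\max_e\E_\Q\big[s(x^e)^{-1/2}\big].
\]
\end{theorem}

For example, consider an electoral college: majority votes in disjoint districts of odd sizes at least $m$, combined by an arbitrary odd function. All influences are at most $m^{-1/2}$. If a voter is pivotal, then so is everyone on the winning side of her district. Hence for large $m$ the error is $O(\sqrt{\log n/m})$. A single district gives the case $d=1$ of \cite[Theorem 1.4]{HMRZ}.

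\subsection{Close elections: Two obstructions}

The most familiar measure of closeness is the margin of victory, the least number of ballots that must be changed to reverse the result. It cannot serve our purpose, and neither can any definition that accepts all elections with margin one.

\begin{theorem}\label{thm:margin}
There is a sequence of odd, monotone, transitive symmetric rules $f_n$ with the following property. Let $E_n\subseteq\{-1,1\}^n$ be any sets that contain all $x$ with $s(x)>0$. Then under impartial culture with $k=3$,
\[
 \Pr\big[Y_{ab}=Y_{bc}=Y_{ca}\mid x^{ab},x^{bc},x^{ca}\in E_n\big]\longrightarrow\frac14-\frac3{2\pi}\arcsin\frac13\approx8.8\%.
\]
\end{theorem}

Second, the polynomial relation between the influences and $\eps$ in Theorem~\ref{thm:general} has the right form. Influences that merely tend to zero are not enough, and the exponent $B$ cannot be arbitrarily small.

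\begin{theorem}\label{thm:fine}
Under impartial culture with $k=3$, there are values $\eps\to0$ and odd rules $f_{ab},f_{bc},f_{ca}$ with all influences at most $\eps^{1/400}$, such that $\Pr[Y_{ab}=Y_{bc}=Y_{ca}\mid\cC]\to1/6$.
\end{theorem}

This example uses two different rules. We do not know if there is one for $k=3$ with a single odd rule.

\subsection{The method: A Harnack inequality}

A voter who ranks $a$ and $b$ next to each other can swap them without affecting any other election. Consequently, the other elections see $x^{ab}$ only through a random restriction, and conditioning on them multiplies the law of $x^{ab}$ by a smoothed density $g$. On the event $\cC_{ab}$, exchanging the ballots $x$ with their recount $\tx$ reverses the winner. The winner is therefore unbiased as soon as $g(x)/g(\tx)$ is near one.

The difficulty is that $\cC$ is rare and $g$ may be very small on it. We need to control the \emph{ratio} outside an event whose probability is any prescribed power of $\eps$. Theorem~\ref{thm:harnack} provides such an estimate, and may be of independent interest.

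The use of adjacent swaps goes back to Barberà's proof of Arrow's theorem \cite{Bar80} and its quantitative version by Mossel \cite{Mos12}. Our proof of the Harnack inequality is in the spirit of the pathwise analysis of Eldan and Gross \cite{EG22}. The closest argument is that of Eldan, Wigderson and Wu \cite{EWW23}, who also follow a martingale along a random restriction, and combine the level-one inequality with a hypercontractive bound on its jumps. They reveal coordinates, whereas we erase them. Proposition~\ref{prop:lower} below is a form of the ``It Ain't Over Till It's Over'' theorem \cite{MOO10,EWW23}, which we derive in the setting we need.

\paragraph{Organization of the paper}
Section~\ref{sec:chaos} proves Theorems~\ref{thm:main} and~\ref{thm:general} assuming the Harnack inequality, whose proof is in Section~\ref{sec:harnack}. Theorems~\ref{thm:blocs} and~\ref{thm:pivotal} are proved in Section~\ref{sec:variants}. The examples for Theorems~\ref{thm:margin} and~\ref{thm:fine} are in Section~\ref{sec:examples}, which is independent of the rest.

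\section{Chaos for close elections: General rules}\label{sec:chaos}

\subsection{Notation}

We use the Efron--Stein decomposition $h=\sum_{S\subseteq[n]}h^{=S}$ on a finite product probability space; see \cite[Chapter 8]{OD14}. We have $T_\rho h=\sum_S\rho^{|S|}h^{=S}$. With $D_ih:=\sum_{S\ni i}h^{=S}$, we have $\Inf_i(h)=\|D_ih\|_2^2$. This also equals half the mean square change of $h$ when coordinate $i$ is resampled. Put $I(h):=\sum_i\Inf_i(h)$. We need three standard facts.

\begin{itemize}
\item[(F1)] If $\varphi$ is $\ell$-Lipschitz, then $\Inf_i(\varphi\circ h)\le\ell^2\Inf_i(h)$. If $|h|,|h'|\le1$, then $\sqrt{\Inf_i(hh')}\le\sqrt{\Inf_i(h)}+\sqrt{\Inf_i(h')}$, and likewise for $I$. Both follow from the resampling formula.

\item[(F2)] Let $P$ be a tensor product of conditional expectation operators between two product spaces. If each factor has norm at most $\rho\le 1$ on mean-zero functions, then $\|(Ph)^{=S}\|_2\le\rho^{|S|}\|h^{=S}\|_2$. In particular $\Inf_i(Ph)\le\Inf_i(h)$, and $I(Ph)\le\|h\|_2^2/(1-\rho^2)$ if $\rho<1$.

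\item[(F3)] (Hypercontractivity, \cite[Chapter 10]{OD14}.) If all atoms of all coordinates have mass at least $\lambda$, then $\|T_\rho h\|_q\le\|h\|_2$ whenever $q>2$ and $0\le\rho\le(q-1)^{-1/2}\lambda^{1/2-1/q}$. For each $\rho<1$ this holds for some $q=q(\rho,\lambda)>2$.
\end{itemize}

Now consider a single election. Let $x\in\{-1,1\}^n$ have independent coordinates, each taking both values with probability at least $\alpha$. Fix $p\in(0,1/2]$. Let $F\subseteq[n]$ contain each coordinate independently with probability $p$, independently of $x$. The \emph{$p$-restriction} of $x$ is the vector $Z\in\{-1,1,*\}^n$ with $Z_i=*$ for $i\in F$ and $Z_i=x_i$ otherwise. We denote its law by $\nu_p$ and define the adjoint operators
\[
 R\psi(Z):=\E[\psi(x)\mid Z],\qquad R^*G(x):=\E[G(Z)\mid x].
\]
Both satisfy (F2) with $\rho=\sqrt{1-p}$. For a rule $f$ and a recount $\tx$ at rate $\eps$, let
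\[
 v(x):=\Pr[f(\tx)\ne f(x)\mid x]=\frac{1-f(x)\,T_{1-\eps}f(x)}2,\qquad
 u(x):=f(x)v(x)=\frac{f(x)-T_{1-\eps}f(x)}2 .
\]
All constants may depend on $\alpha$, $p$ and the other fixed parameters of a statement. They never depend on $n$, $\eps$ or the functions involved.

\subsection{Reduction to a single election}

The proof rests on two propositions. The first says that a restriction rarely rules out a close election. The second says that, even given the restriction, a close election is almost unbiased.

\begin{proposition}\label{prop:lower}
For all $\sigma,\beta>0$ there are $\tau_0,c>0$ such that, if $f$ is $\tau_0$-regular and $\Var f\ge\sigma$, then $\Pr[Rv(Z)\ge c\eps]\ge1-\beta$ for every $\eps\in(0,1)$.
\end{proposition}

\begin{proposition}\label{prop:balance}
For every $A\ge1$ there are $B,C,\eps_0>0$ such that the following holds. If $\eps\le\eps_0$, the rule $f$ is $\eps^B$-regular and $\delta=C\sqrt\eps\log(1/\eps)$, then
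\[
 \E\big(|Ru|-\delta\,Rv\big)_+\le8\eps^A .
\]
\end{proposition}

They are connected to the model with several elections by a simple coupling.

\begin{lemma}\label{lem:coupling}
Let the voters be $\alpha$-flexible and let $p=\alpha/K$. There are random vectors $\zeta_i=(Z_i^e)_e\in\{-1,1,*\}^K$ such that the pairs $(x_i,\zeta_i)$ are independent and, with $\zeta=(\zeta_i)_i$:
\begin{enumerate}
\item For each $e$, the vector $Z^e$ is a $p$-restriction of $x^e$.
\item Given $\zeta$, the vectors $x^1,\dots,x^K$ are independent, and the law of $x^e$ depends only on $Z^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a voter $i$, and for each $e$ fix two opinions as in the definition of flexibility. Generate $(x_i,\zeta_i)$ as follows. For each $e$, with probability $p$, let $\zeta_i$ be the common part of these two opinions with a star in position $e$, and get $x_i$ by filling the star with a sample from the marginal law of $x_i^e$. These $K$ cases use mass at most $Kp=\alpha$ of any opinion, and they only use opinions of mass at least $\alpha$. With the remaining probability, draw $x_i$ from the normalized leftover measure and put $\zeta_i=x_i$.

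The event $\{Z_i^e=*\}$ has probability $p$ and is independent of $x^e_i$, which gives the first claim. The second holds since each $\zeta_i$ has at most one star.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} from the propositions]
Let $u_e,v_e$ be the functions associated with $f_e$, and evaluate $Ru_e$ and $Rv_e$ at $Z^e$. Given $\zeta$, the pairs $(x^e,\tx^e)$ are independent. Proposition~\ref{prop:lower} with $\beta=1/(2K)$ and a union bound give
\begin{equation}\label{eq:lower}
 \Pr[\cC_\cS]=\E\prod_{e\in\cS}Rv_e\ge\tfrac12(c\eps)^{|\cS|}.
\end{equation}
This holds for every $\eps$, provided that the rules are $\tau_0$-regular. Taking $B$ with $2^{-B}\le\tau_0$ proves the first statement.

For the second, apply Proposition~\ref{prop:balance} with $A=2K$. We can assume that $\eps$ is small, since otherwise it suffices to enlarge $C$. Conditioning on $\zeta$,
\[
 \big|\E[\Psi\,Y_\cT\1_{\cC_\cS}]\big|\le\E\Big[\prod_{e\in\cT}|Ru_e|\prod_{e\in\cS\setminus\cT}Rv_e\Big].
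\]
All factors lie in $[0,1]$. Replacing one factor $|Ru_e|$ by $\min(|Ru_e|,\delta Rv_e)$ therefore changes the expectation by at most $8\eps^{2K}$. Doing this for every $e\in\cT$ bounds the right-hand side by
\[
 \delta^{|\cT|}\,\Pr[\cC_\cS]+8K\eps^{2K}.
\]
After division by $\Pr[\cC_\cS]$, the last term is $O(\eps^K)=O(\delta^{|\cT|})$ by \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Impartial culture is $(1/k!)$-flexible, and an odd rule has variance one. Under any law of $Y$,
\begin{equation}\label{eq:fourier}
 \Pr[Y=y]-2^{-K}=2^{-K}\sum_{\cT\ne\emptyset}y_\cT\,\E[Y_\cT].
\end{equation}
Reversing all rankings and all recounts preserves the measure and the event $\cC$, and it negates $Y$. So, given $\cC$, the terms with $|\cT|$ odd vanish. The others have $|\cT|\ge2$ and are $O(\eps\log^2(1/\eps))$ by Theorem~\ref{thm:general}.
\end{proof}

Both propositions will follow from the next theorem, whose proof we postpone to Section~\ref{sec:harnack}. Influences of $G$ are taken with respect to $\nu_p$.

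\begin{theorem}[Harnack inequality]\label{thm:harnack}
There are $B_0$ and $C_0$, depending only on $\alpha$ and $p$, with the following property. Let $L=\log(1/\kappa)$ and $0<\kappa\le\eps\le\min(p/2,1/L)$. Let $G\colon\{-1,1,*\}^n\to[\kappa,1]$ have all influences at most $\kappa^{B_0}$, and put $g=R^*G$. Then for $1\le\theta\le\sqrt L$,
\[
 \Pr\Big[\,|\log g(x)-\log g(\tx)|>C_0\,\theta\sqrt{\eps L}\,\Big]\le6e^{-\theta^2}.
\]
\end{theorem}

\begin{corollary}\label{cor:harnack}
For every $A\ge1$ there are $B_1,C_1,\eps_0>0$ such that the following holds for $\eps\le\eps_0$ and $\delta=C_1\sqrt\eps\log(1/\eps)$. If $G\colon\{-1,1,*\}^n\to[0,1]$ has all influences at most $\eps^{B_1}$ and $g=R^*G$, then
\[
 \E\Big(|g(x)-g(\tx)|-\delta\big(g(x)+g(\tx)\big)\Big)_+\le9\eps^A .
\]
\end{corollary}

\begin{proof}
Take $\kappa=\eps^A$, $B_1=AB_0$ and $C_1=AC_0$, and let $\eps_0$ be small enough that $\delta\le1$ and $\eps\le\min(p/2,1/L)$. By (F1), Theorem~\ref{thm:harnack} applies to $\max(G,\kappa)$. Let $g'=R^*\max(G,\kappa)$, so that $0\le g'-g\le\kappa$. We use $\theta=\sqrt L$ and the inequality $|a-b|\le(a+b)|\log a-\log b|$. Outside an event of probability $6\kappa$, we get $|g'(x)-g'(\tx)|\le\delta(g'(x)+g'(\tx))$, and the quantity in the statement is at most $3\kappa$. On that event it is at most one.
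\end{proof}

\subsection{Proof of Proposition~\ref{prop:balance}}

Apply Corollary~\ref{cor:harnack} with $2A$ in place of $A$, and let $B_1$ and $\delta$ be as given there. Put $\kappa=\eps^{2A}$ and $\tau=\eps^B$. We choose $\eps_0$ small and $B$ large, so that
\[
 \delta\le1,\qquad\tau\le\eps\le p,\qquad4\tau\le\eps^{B_1},\qquad2\sqrt{\tau/\eps}\le\kappa .
\]
Fix a sign and let $\psi=\pm u-\delta v$. It is enough to show that $\E(R\psi)_+\le4\eps^A$, and to add the bounds for the two signs. We first show that $R\psi$ has almost no positive correlation with low-influence test functions. Then we use an approximation of $(R\psi)_+$ itself as the test function.

\paragraph{Testing against low-influence functions}
Let $G$ take values in $[0,1]$ and have influences at most $\eps^{B_1}$, and let $g=R^*G$. Write $\chi$ for the indicator of $f(x)\ne f(\tx)$. The pair $(x,\tx)$ is exchangeable, and exchanging it negates $f(x)\chi$. Therefore
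\[
 \E[gu]=\tfrac12\E\big[(g(x)-g(\tx))f(x)\chi\big],\qquad
 \E[gv]=\tfrac12\E\big[(g(x)+g(\tx))\chi\big].
\]
Corollary~\ref{cor:harnack} gives $|\E[gu]|\le\delta\,\E[gv]+5\kappa$, and so
\begin{equation}\label{eq:test}
 \E[G\cdot R\psi]=\E[g\psi]\le5\kappa .
\end{equation}

\paragraph{Smoothing the rule}
Let $H=T_{1-\eps}f$, $f'=T_{1-\tau}f$ and $m=(\pm1+\delta H)/2$, so that $|m|\le1$. Define
\[
 \psi':=\pm\frac{f'-H}2-\delta\,\frac{1-f'H}2=f'm-\frac{\pm H+\delta}2 .
\]
Then $\psi'\le1$ and $\psi-\psi'=(f-f')m$. Both $f'$ and $H$ have influences at most $\tau$, so $\Inf_i(\psi')\le4\tau$ by (F1). We claim that
\begin{equation}\label{eq:smooth}
 \|R\psi-R\psi'\|_1\le\kappa .
\end{equation}
To see this, let $|G|\le1$ be arbitrary and $g=R^*G$. By (F2), $I(g)\le1/p\le 1/\eps$ and $I(m)\le I(H)\le1/\eps$. Hence $I(gm)\le4/\eps$ by (F1). Since $T_{1-\tau}$ is self-adjoint and $(1-(1-\tau)^j)^2\le\tau j$,
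\[
 \E[G\cdot R(\psi-\psi')]=\E\big[f\cdot(gm-T_{1-\tau}(gm))\big]\le\sqrt{\tau I(gm)}\le2\sqrt{\tau/\eps}\le\kappa .
\]
This proves \eqref{eq:smooth} by duality.

\paragraph{Conclusion}
Let $G=(R\psi')_+$. It takes values in $[0,1]$, and by (F1) and (F2) its influences are at most $4\tau\le\eps^{B_1}$. By \eqref{eq:smooth} and \eqref{eq:test},
\[
 \E G^2=\E[G\cdot R\psi']\le\E[G\cdot R\psi]+\kappa\le6\kappa .
\]
Using \eqref{eq:smooth} once more, $\E(R\psi)_+\le\E G+\kappa\le\sqrt{6\kappa}+\kappa\le4\eps^A$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

We first observe that
\begin{equation}\label{eq:variance}
 Rv\ge\frac\eps4\big(1-(Rf)^2\big).
\end{equation}
Condition on $Z$ and on the coordinates of $\tx$ outside $F$. Then $f(x)=f_1(x_F)$ and $f(\tx)=f_2(\tx_F)$ for two $\pm1$-valued functions, where $\Var f_1=1-(Rf)^2$. The probability that these values differ is
\[
 \frac{1-\E[f_2\,T_{1-\eps}f_1]}2\ge\frac{1-\|T_{1-\eps}f_1\|_2}2\ge\frac{1-\|T_{1-\eps}f_1\|_2^2}4\ge\frac\eps4\Var f_1 ,
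\]
which gives \eqref{eq:variance}.

It remains to find constants $\kappa,\tau_0>0$ such that $\Pr[Rf>1-\kappa]\le\beta/2$. The same bound then holds for $-f$, and \eqref{eq:variance} gives the proposition with $c=\kappa/4$.

Let $\kappa$ be small, $L=\log(1/\kappa)$ and $\tau_0=\kappa^{B_0+2}\le p/2$. Suppose that $\Pr[Rf>1-\kappa]>\beta/2$. Let $G$ be the function of $Rf$ that equals $1$ when $Rf\ge1-\kappa$, equals $\kappa$ when $Rf\le1-2\kappa$, and is linear in between. As $1-p\le(1-\tau_0)^2$, facts (F1) and (F2) give
\[
 \Inf_i(G)\le\kappa^{-2}\Inf_i(Rf)\le\kappa^{-2}\Inf_i(T_{1-\tau_0}f)\le\kappa^{B_0}.
\]
Put $g=R^*G$ and $h=\log g$, and apply Theorem~\ref{thm:harnack} to a recount $\tx$ at rate $1/L$. Since $|h(x)-h(\tx)|\le L$ always, integrating the tail bound yields $\E(h(x)-h(\tx))^2=O(1+\kappa L^2)=O(1)$. On the other hand,
\[
 \E(h(x)-h(\tx))^2=2\sum_S\big(1-(1-1/L)^{|S|}\big)\|h^{=S}\|_2^2\ge\frac2L\Var h .
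\]
Thus $\Var h=O(L)$.

We have $\E g>\beta/2$, so $\Pr[g\ge\beta/4]\ge\beta/4$. By Chebyshev's inequality, $\E h\ge\log(\beta/4)-O(\sqrt{L/\beta})\ge-L/4$ for small $\kappa$. A second application gives $\Pr[g\le\sqrt\kappa]=O(1/L)\le\sigma/8$. Since $\Pr[f=-1]\ge\sigma/4$, we obtain
\[
 \frac{\sigma\sqrt\kappa}8\le\E\big[g\,\1_{\{f=-1\}}\big]=\E\Big[G\cdot\frac{1-Rf}2\Big]\le\kappa .
\]
The last step holds because at each point one of the two factors is at most $\kappa$. For small $\kappa$ this is a contradiction. \qed

\section{The Harnack inequality}\label{sec:harnack}

This section contains the proof of Theorem~\ref{thm:harnack}. We erase the coordinates of $x$ one at a time and follow the conditional expectation of $G$.

\subsection{Preparation}

Give each coordinate an independent exponential clock of rate one. Let $\xi_t$ be the vector $x$ with a star in each coordinate whose clock has rung by time $t$. Define times $t_0\le t_1<t_2$ by
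\[
 1-e^{-t_0}=\eps,\qquad1-e^{-t_1}=p/2,\qquad1-e^{-t_2}=p ,
\]
and note that $t_0\le2\eps$. For $t\le t_2$, let $\gamma_t(z)\in[\kappa,1]$ be the expectation of $G(\xi_{t_2})$ for the process started from $z$ at time $t$. In particular, $\gamma_0(x)=g(x)$. Let $z^{i\to*}$ denote $z$ with a star in coordinate $i$, and set
\[
 \Delta_i(t):=\gamma_t(\xi_t^{i\to*})-\gamma_t(\xi_t),\qquad a_i(t):=\frac{\Delta_i(t)}{\gamma_t(\xi_t)} .
\]
Both vanish once coordinate $i$ has been erased.

We need two estimates on the jumps. The first is the level-one inequality \cite{Tal96}, with its entropic proof \cite{IMR14}. The second says that large jumps are rare.

\begin{lemma}\label{lem:level}
For all $t\le t_0$, we have $\sum_ia_i(t)^2\le2L/p^2$.
\end{lemma}

\begin{lemma}\label{lem:jumps}
There are $q>2$ and $C$, depending only on $\alpha$ and $p$, such that for all $t\le t_0$,
\[
 \E\sum_i|\Delta_i(t)|^q\le C\tau^{(q-2)/2},\qquad\text{where }\tau=\max_i\Inf_i(G).
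\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:harnack} assuming the lemmas}

We can generate $\tx$ by filling the stars of $\xi_{t_0}$ with fresh samples. Then $(\tx,\xi_{t_0})$ has the same law as $(x,\xi_{t_0})$. By the triangle inequality, it is enough to find $C'$ such that
\begin{equation}\label{eq:half}
 \Pr\Big[\,|\log\gamma_{t_0}(\xi_{t_0})-\log\gamma_0(x)|>C'\theta\sqrt{\eps L}\,\Big]\le3e^{-\theta^2}.
\end{equation}

By Kolmogorov's backward equation, between rings the function $t\mapsto\gamma_t(\xi_t)$ has derivative $-\sum_i\Delta_i(t)$. When clock $i$ rings, it is multiplied by $1+a_i(t-)$. Hence
\begin{equation}\label{eq:path}
 \log\gamma_{t_0}(\xi_{t_0})-\log\gamma_0(x)=\sum_{(i,t)}\log\big(1+a_i(t-)\big)-\int_0^{t_0}\sum_ia_i(t)\,dt ,
\end{equation}
where the first sum is over the rings up to time $t_0$. Call a value $a_i$ \emph{small} if $|a_i|\le\eps$, and \emph{large} otherwise. Write the right-hand side of \eqref{eq:path} as $X+X'$, where $X$ collects the small values in both terms and $X'$ the large ones.

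\paragraph{Large values}
Since $\gamma_t\ge\kappa$ and $\eps\ge\kappa$, Lemma~\ref{lem:jumps} gives
\[
 \Lambda:=\E\int_0^{t_0}\sum_{i\text{ large}}|a_i(t)|\,dt
 \le\eps^{1-q}\kappa^{-q}\int_0^{t_0}\E\sum_i|\Delta_i(t)|^q\,dt
 \le C\kappa^{1-2q+B_0(q-2)/2}.
\]
As $\kappa\le1/4$, we can fix $B_0\ge1$ so that $\Lambda\le\kappa^2/2$. The clocks have rate one, so the expected number of rings with a large value is at most $\Lambda/\eps$. By Markov's inequality, the integral in the definition of $\Lambda$ exceeds $\eps$ with probability at most $\Lambda/\eps$. Therefore
\begin{equation}\label{eq:large}
 \Pr[|X'|>\eps]\le2\Lambda/\eps\le\kappa\le e^{-\theta^2}.
\end{equation}

\paragraph{Small values}
For real $\lambda$, the stochastic exponential
\[
 \prod_{(i,t)\text{ small}}\big(1+a_i(t-)\big)^\lambda\cdot
 \exp\Big(-\int_0^{t_0}\sum_{i\text{ small}}\big((1+a_i(t))^\lambda-1\big)\,dt\Big)
\]
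has mean one. The ratio of $e^{\lambda X}$ to this variable is
\[
 \exp\Big(\int_0^{t_0}\sum_{i\text{ small}}\big((1+a_i(t))^\lambda-1-\lambda a_i(t)\big)\,dt\Big).
\]
For $|a|\le\eps\le1/4$ and $1\le|\lambda|\le1/\eps$, Taylor's formula gives $(1+a)^\lambda-1-\lambda a\le8\lambda^2a^2$. By Lemma~\ref{lem:level} and $t_0\le2\eps$, for such $\lambda$ we get
\[
 \E e^{\lambda X}\le\exp\big(32\lambda^2\eps L/p^2\big).
\]
Take $\lambda=\pm\theta/\sqrt{\eps L}$. This is allowed because $\eps L\le1$ and $1\le\theta\le\sqrt L$. Markov's inequality yields
\[
 \Pr\Big[\,|X|>(32/p^2+1)\,\theta\sqrt{\eps L}\,\Big]\le2e^{-\theta^2}.
\]
Together with \eqref{eq:large} and $\eps\le\theta\sqrt{\eps L}$, this proves \eqref{eq:half} with $C'=32/p^2+2$. \qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Condition on $\xi_t$. Each surviving coordinate is erased during $(t,t_2]$ independently, with probability $r=1-e^{-(t_2-t)}\ge p-\eps\ge p/2$. Tilt the law of the erased set by the density $G(\xi_{t_2})/\gamma_t(\xi_t)$. This density is at most $1/\kappa$, so the tilted law has relative entropy at most $L$ with respect to the original one.

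Under the tilted law, a surviving coordinate $i$ is erased with probability
\[
 r\,\frac{\gamma_t(\xi_t^{i\to*})}{\gamma_t(\xi_t)}=r\big(1+a_i(t)\big).
\]
Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. By Pinsker's inequality, $2r^2\sum_ia_i(t)^2\le L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jumps}]
Let $\Gamma=\gamma_{t_1}$, viewed as a function on the product space with measure $\nu_{p/2}$. All atoms of its coordinates have mass at least $\lambda=\alpha p/2$. We have $\Gamma=PG$, where $P$ acts on each coordinate by $Ph(z)=(1-r)h(z)+rh(*)$, with $r=1-e^{-(t_2-t_1)}$. In one coordinate, $\nu_p=(1-r)\nu_{p/2}+r\delta_*$, so
\[
 \Var_{\nu_{p/2}}(Ph)=(1-r)^2\Var_{\nu_{p/2}}(h)\le(1-r)\Var_{\nu_p}(h).
\]
Thus (F2) holds with $\rho=\sqrt{1-r}<1$. It follows that $\Gamma=T_{\sqrt\rho}\,\Gamma'$ for a function $\Gamma'$ with $\|\Gamma'^{=S}\|_2^2\le\rho^{|S|}\|G^{=S}\|_2^2$. In particular, $\Inf_i(\Gamma')\le\tau$ and $I(\Gamma')\le1/(1-\rho)$. Choose $q=q(\sqrt\rho,\lambda)>2$ as in (F3). Then
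\begin{equation}\label{eq:hyper}
 \sum_i\|D_i\Gamma\|_q^q\le\sum_i\Inf_i(\Gamma')^{q/2}\le\frac{\tau^{(q-2)/2}}{1-\rho}.
\end{equation}

Let $\osc_i\Gamma$ be the difference between the largest and the smallest value of $\Gamma$ as coordinate $i$ varies. It is a function of the other coordinates, and $\E(\osc_i\Gamma)^q\le2^q\lambda^{-1}\|D_i\Gamma\|_q^q$. For $t\le t_1$, both $\gamma_t(\xi_t)$ and $\gamma_t(\xi_t^{i\to*})$ are averages of $\Gamma$, and the coordinates other than $i$ have the same law in the two averages. Hence
\[
 |\Delta_i(t)|\le\E\big[\osc_i\Gamma(\xi_{t_1})\mid\xi_t\big].
\]
The lemma follows from Jensen's inequality and \eqref{eq:hyper}.
\end{proof}

\section{Chaos for close elections: Blocs and one-vote margins}\label{sec:variants}

In this section we assume impartial culture and use the coupling of Lemma~\ref{lem:coupling} with $\alpha=1/k!$. By \eqref{eq:fourier}, in both theorems it is enough to bound the mean of $Y_\cT$ for each nonempty $\cT$. We fix such a set and an election $e\in\cT$, and write $x=x^e$.

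\subsection{Proof of Theorem~\ref{thm:blocs}}

We may assume that $\eps$ is small. The blocs are independent of the ballots, and each contains every voter independently with probability $\eps/2$. Fix the blocs $W^{e'}$ for $e'\ne e$, and let
\[
 \Psi:=Y_{\cT\setminus\{e\}}\prod_{e'\ne e}\1[W^{e'}\text{ is decisive}]=\Psi_+-\Psi_-,
\]
where $\Psi_\pm$ are the indicators of $\Psi=\pm1$. They are determined by $2(K-1)$ evaluations of $f$, each at a uniformly distributed input. Resampling one voter changes a given evaluation with probability at most $\eps^B/2$. So $\Psi_\pm$ have influences at most $K\eps^B$, and by (F2) so do $G_\pm:=\E[\Psi_\pm\mid Z^e]$. By Lemma~\ref{lem:coupling}, the functions $g_\pm:=R^*G_\pm$ satisfy $g_\pm(x)=\E[\Psi_\pm\mid x]$.

Now fix $W^e$ as well, and let $\tx$ be $x$ with the ballots of $W^e$ reversed. Let $\chi$ be the indicator of $f(x)\ne f(\tx)$. The map $x\mapsto\tx$ is a measure-preserving involution that negates $f(x)\chi$. Therefore
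\begin{align*}
 \E[Y_\cT\1_{\cD_W}]&=\tfrac12\sum_\pm\pm\,\E_x\big[(g_\pm(x)-g_\pm(\tx))f(x)\chi\big],\\
 \Pr[\cD_W]&=\tfrac12\sum_\pm\E_x\big[(g_\pm(x)+g_\pm(\tx))\chi\big].
\end{align*}
Apply Corollary~\ref{cor:harnack} with $A=K+1$, taking $B$ large enough. It shows that
\[
 |\E[Y_\cT\1_{\cD_W}]|\le\delta\,\Pr[\cD_W]+\eta(W),
\]
where $\eta(W)\ge0$ has mean at most $9\eps^{K+1}$ over $W^e$, for every choice of the other blocs.

The law of $W$ given $\cC$ has density $\Pr[\cD_W]/\Pr[\cC]$ with respect to its unconditional law. Under this law, the mean of $|\E[Y_\cT\mid\cD_W]|$ is thus at most $\delta+9\eps^{K+1}/\Pr[\cC]$. By \eqref{eq:lower}, this is $O(\sqrt\eps\log(1/\eps))$. \qed

\subsection{Proof of Theorem~\ref{thm:pivotal}}

For fixed $n$ we have $v=(\eps/2)s+O(\eps^2)$. Letting $\eps\to0$ in \eqref{eq:lower} shows that $N:=\E\prod_{e'}s(x^{e'})$ is at least a positive constant. Put $\Psi=Y_{\cT\setminus\{e\}}\prod_{e'\ne e}s(x^{e'})$, so that $N\,\E_\Q[Y_\cT]=\E[\Psi f(x)s(x)]$.

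Let $F$ be the set of stars of $Z^e$, and let $s_F(x)$ count the pivotal voters in $F$. Given $\zeta$, flipping a coordinate $i\in F$ preserves the law of $x$, and it negates $f(x)\1[i\text{ is pivotal}]$. Hence $\E[f(x)s_F(x)\mid\zeta]=0$. Since $\Psi$ is independent of $x$ given $\zeta$, we get
\[
 N\,\big|\E_\Q[Y_\cT]\big|=\Big|\E\big[\Psi f(x)\big(s(x)-s_F(x)/p\big)\big]\Big|\le\frac1p\,\E\big[|\Psi|\cdot|s_F(x)-p\,s(x)|\big].
\]
Given $x$, the variable $s_F(x)$ is binomial with parameters $s(x)$ and $p$. By Hoeffding's inequality, $|s_F-ps|\le\sqrt{Ks\log n}$ outside an event of probability $2n^{-2K}$. The integrand is always at most $n^K$. Therefore
\[
 \big|\E_\Q[Y_\cT]\big|\le\frac{\sqrt{K\log n}}p\,\E_\Q\big[s(x)^{-1/2}\big]+\frac{2n^{-K}}{pN}.
\]
As $s\le n$, the second term is at most a constant times the first. \qed

\section{Close elections without chaos}\label{sec:examples}

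\subsection{Proof of Theorem~\ref{thm:margin}}

Let $r\to\infty$ be odd, and let $m$ be an odd integer with $m=(1+o(1))2^r/\sqrt r$. Divide $n=rm$ voters into $m$ groups of size $r$. Let $U_+(x)$ and $U_-(x)$ be the numbers of groups that vote unanimously for $+1$ and for $-1$, and define
\[
 f_n(x):=\sgn\Big((n+1)\big(U_+(x)-U_-(x)\big)+\sum_ix_i\Big).
\]
This combination of majority and tribes is odd, monotone and transitive symmetric.

The expected number of unanimous groups is $O(1/\sqrt r)$. So with probability $1-o(1)$ there is none, and then $f_n(x)=\Maj_n(x)$. On the other hand, for either sign, the probability that no group has exactly one vote of that sign is
\[
 (1-r2^{-r})^m=\exp\big(-(1+o(1))\sqrt r\big)=o(1).
\]
With high probability, then, some group contains exactly one supporter of the winner. If she changes her ballot, her group becomes the only unanimous one and the result is reversed.

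Thus $\Pr[x\in E_n]\to1$, and conditioning on $x^{ab},x^{bc},x^{ca}\in E_n$ has no asymptotic effect. The paradox probability has the same limit as for majority without conditioning, which is Guilbaud's constant \cite{Gui52}. \qed

\subsection{Proof of Theorem~\ref{thm:fine}}

In this example the election $ca$ is close mainly on a rare event, and that event puts one voter in charge of the other two elections.

Let $w\to\infty$ and $\eps=e^{-w}$. A recount reverses each ballot with probability $\eta=\eps/2$. The electorate consists of a voter $0$ and three disjoint sets $U$, $V$, $P$. Here $|U|=w$, the size $m$ of $V$ is the least odd integer above $e^{w/200}$, and $|P|$ is an odd integer above $w/\eps$. Define the odd rules
\[
 f_{ab}(x)=f_{bc}(x)=\begin{cases}x_0&\text{if }\big|\sum_{i\in U}x_i\big|\ge w/6,\\ \Maj(x_V)&\text{otherwise,}\end{cases}
 \qquad
 f_{ca}(x)=\begin{cases}\prod_{i\in P}x_i&\text{if $U$ is unanimous,}\\ \Maj(x_V)&\text{otherwise.}\end{cases}
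\]
Voters in $V$ have influence at most $m^{-1/2}\le\eps^{1/400}$. By Hoeffding's inequality, all other influences are $O(e^{-w/72})$.

Let $\cB$ be the event that $U$ is unanimous in the election $ca$, so that $\Pr[\cB]=2^{1-w}$. Let $\cA$ be the event that $|\sum_{i\in U}x_i^e|\ge w/6+2$ for both $e=ab$ and $e=bc$. Given a unanimous value $\pm1$ of $x^{ca}$ on $U$, in each of these two elections the ballots of $U$ are independent with mean $\mp1/3$. Hence $\Pr[\cA^c\mid\cB]=O(e^{-w/72})$.

We split $\Pr[\cC]=\E[v_{ab}v_{bc}v_{ca}]$ into three parts. Note that $v_{ab},v_{bc}\le\eta(1+w+m)$ everywhere.
\begin{itemize}
\item On $\cA\cap\cB$ we have $v_{ab},v_{bc}=\eta+O(w^2\eta^2)$ and $v_{ca}=1/2+o(1)$, uniformly. This part contributes $(1+o(1))2^{-w}\eta^2$.
\item The event $\cB\setminus\cA$ contributes $O(2^{-w}e^{-w/72}m^2\eta^2)=o(2^{-w}\eta^2)$.
\item Outside $\cB$ we also have $v_{ca}\le\eta(w+m)$. This part contributes $O(m^3\eta^3)=o(2^{-w}\eta^2)$.
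\end{itemize}
So the law of the profile given $\cC$ is within $o(1)$ in total variation of its law given $\cA\cap\cB$. The latter event depends only on the voters in $U$, and on it
\[
 (Y_{ab},Y_{bc},Y_{ca})=\Big(x_0^{ab},\;x_0^{bc},\;\prod_{i\in P}x_i^{ca}\Big).
\]
The first two entries agree with probability $1/3$, and the third is an independent fair coin. The paradox probability therefore tends to $1/6$. \qed

\end{document}
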